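# Stably irreducible plethysms of SL₂(𝔽ₚ): a proof with one sine and one cosine

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turek determined when a Schur functor of degree less than $p$, applied to a non-projective indecomposable module for $\mathrm{SL}_2(\mathbb F_p)$, is projective, and when it is irreducible up to projective summands. His proof rests on the multiplicative independence of cyclotomic units. We give a short proof of the full classification in which that theorem is replaced by a telescoping inequality.

## 1. Introduction

Let $p$ be an odd prime, $k$ a field of characteristic $p$, $G=\mathrm{SL}_2(\mathbb F_p)$, and $E$ the natural $kG$-module. Put $V_m=\operatorname{Sym}^{m-1}E$, so that $\dim V_m=m$. We write $\nabla^\nu$ for the Schur functor of a partition $\nu$, $\Omega$ for the Heller operator, and $\simeq$ for isomorphism up to projective summands. A module is *stably irreducible* if it is $\simeq V_m$ for some $1\le m\le p-1$.

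Throughout, $1\le d\le p-1$ and $c=p-d$. We say that $\nu$ *fits in the box* if $\ell(\nu)\le d$ and $\nu_1\le c$. The next two statements are the four main results of Turek [T, Theorems 1.2, 1.5, 1.6, 1.7]. His $l$ is our $d-1$.

**Theorem A.** *Let $|\nu|<p$. The module $\nabla^\nu V_d$ is projective if and only if $\nu$ does not fit in the box. It is stably irreducible if and only if one of the following holds, where $a,b\ge0$:*

- (i) $\nu=(c^b)$ *or* $(c^b,1)$;
- (ii) $\nu=(a^d)$ *or* $(a+1,a^{d-1})$;
- (iii) $\nu=(c^b,c-1)$, *or $d=2$ and $\nu$ fits in the box;*
- (iv) $\nu=((a+1)^{d-1},a)$, *or $c=2$ and $\nu$ fits in the box;*
- (v) $\nu=(c,1^{d-1})$;
- (vi) $p=7$, *and either $\nu=(2,2,2)$, $d=4$, or $\nu=(3,3)$, $d=3$.*

**Theorem B.** *Every non-projective indecomposable $kG$-module has the form $V\cong\Omega^iV_d$ with $0\le i\le p-2$. Let $|\nu|<p$, and put $\lambda=\nu$ for $i$ even and $\lambda=\nu'$ for $i$ odd. Then $\nabla^\nu V$ is projective if and only if $\nabla^\lambda V_d$ is. It is stably irreducible if and only if $\nabla^\lambda V_d$ is stably irreducible and $p-1$ divides $i|\nu|$.*

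### Previous work

The analogous irreducibility problem over $\mathbb C$ was solved by Paget and Wildon [PW]. The only proof of Theorems A and B that I know of is Turek's.

Building on Almkvist [Alm] and Benson [B], he uses $p$-$\lambda$-rings and the hook content formula to obtain an equation between cyclotomic units. He then invokes the multiplicative independence of the numbers $\sin(2\pi j/p)/\sin(2\pi/p)$ for $2\le j\le (p-1)/2$ [W, Theorem 8.3]. That theorem depends on the non-vanishing of Dirichlet $L$-functions at $1$. He removes full rows and columns from $\nu$, compares multisets of hook lengths and contents case by case, and restores the rows and columns. For Theorem B he uses endotrivial modules and Kronecker coefficients.

### What is new

The new ingredient is Proposition 1(b). It solves the relevant equation from two real evaluations, using a telescoping sum and one derivative. This removes both the theorem on cyclotomic units and the case analysis of hooks and contents. The proof also needs no $\lambda$-rings, hook content formula, row and column reductions, or Kronecker coefficients.

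The argument gives the answer in a uniform shape. An *arc* in $\mathbb Z/p$ is a rotation of $\{0,1,\dots,d-1\}$. A *near-arc* is a rotation or reflection of $\{0,1,\dots,d-2\}\cup\{d\}$. Call a $d$-subset *special* if it is an arc or a near-arc, or if $d\in\{2,p-2\}$. When $\ell(\nu)\le d$, put

$$a_j=\nu_{d+1-j}+j-1\quad(1\le j\le d),\qquad A(\nu)=\{a_1<\dots<a_d\}.$$

If $\nu$ fits in the box, then $A(\nu)\subseteq\{0,\dots,p-1\}$, and we regard it as a subset of $\mathbb Z/p$.

**Theorem A′.** *Let $|\nu|<p$ and let $\nu$ fit in the box. Then $\nabla^\nu V_d$ is stably irreducible if and only if $A(\nu)$ is special.*

The list (i)–(vi), including the apparently sporadic case $p=7$, comes from writing out the special sets.

### Standard facts used

For Theorem A we use the Krull–Schmidt theorem and the following two facts.

**(F1)** [Alp] The simple $kG$-modules are $V_1,\dots,V_p$. Of these, exactly $V_p$ is projective.

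**(F2)** [Gr] Let $n=|\nu|<p$. Then $kS_n$ is semisimple, and its Specht modules satisfy $S^\nu\otimes\mathrm{sgn}\cong S^{\nu'}$. The module $\nabla^\nu W\cong\operatorname{Hom}_{S_n}(S^\nu,W^{\otimes n})$ is a $\mathrm{GL}(W)$-summand of $W^{\otimes n}$. If $\dim W=d$, it is zero when $\ell(\nu)>d$, and otherwise its character is $s_\nu=\det(x_i^{a_j})/\det(x_i^{j-1})$.

## 2. Subsets of a cycle

Put $\theta=\pi/p$. A *potential* is an even, $p$-periodic real function on $\mathbb Z\setminus p\mathbb Z$. The main examples are

$$f_t(x)=\log|\sin tx\theta|\qquad(1\le t\le p-1).$$

For a potential $f$ and a $d$-subset $A\subset\mathbb Z/p$, define

$$H_f(A)=\sum_{\{a,b\}\subseteq A,\ a\ne b}f(a-b)\;-\sum_{1\le i<j\le d}f(j-i).$$

This is linear in $f$ and invariant under rotations and reflections of $A$. It vanishes if $f$ is constant or $A$ is an arc. For $1\le m\le p-1$, consider the equation

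$$H_f(A)=f(m)-f(1).\tag{1}$$

**Proposition 1.**

(a) *If $A$ is special, there is an $m$ for which (1) holds for every potential $f$.*

(b) *If there is an $m$ for which (1) holds for both $f_1$ and $f_2$, then $A$ is special.*

The *gaps* of $A$ are the differences between cyclically consecutive elements; they sum to $p$. The *span* $w$ of $A$ is $p$ minus the largest gap. After a rotation we can write $A=\{0=b_1<\dots<b_d=w\}$.

**Lemma 2.** *Suppose that $d\ge3$ and that $A$ has span $w$ and is not an arc. If the potential $f$ is strictly increasing on $\{1,\dots,w\}$, then*

$$H_f(A)\ge f(w)-f(1),$$

*with equality only if $A$ is a near-arc.*

*Proof.* We have $H_f(A)=T_1+\dots+T_{d-1}$, where

$$T_s=\sum_{i=1}^{d-s}\big(f(b_{i+s}-b_i)-f(s)\big).$$

Every term is non-negative. As $A$ is not an arc, for each $s$ some difference $b_{i+s}-b_i$ is at least $s+1$. Hence

$$T_s\ge f(s+1)-f(s)\quad(1\le s\le d-2),\qquad T_{d-1}=f(w)-f(d-1).$$

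Adding gives the inequality.

Suppose that equality holds. The case $s=1$ shows that exactly one difference $b_{i+1}-b_i$ exceeds $1$, and that it equals $2$. If $1<i<d-1$, then $d\ge4$ and $T_2=2(f(3)-f(2))$, which makes the inequality strict. So $i\in\{1,d-1\}$, and $A$ is a near-arc. ∎

*Proof of Proposition 1.* We first reduce to small $d$. We have

$$2\sum_{\{a,b\}\subseteq A,\ a\ne b}f(a-b)=d\sum_{x=1}^{p-1}f(x)-\sum_{a\in A,\ b\notin A}f(a-b).$$

The last sum is unchanged when $A$ is replaced by its complement, and the complement of an arc is an arc. Subtracting the same identity for an arc shows that $A$ and its complement have the same $H_f$. The complement of a special set is special. So we may assume that

$$d\le h:=(p-1)/2.$$

(a) For an arc take $m=1$, and for $A=\{a,b\}$ take $m\equiv a-b$. For a near-arc take $m=d$: moving the last point of an arc outwards changes its differences from the other points from $1,\dots,d-1$ to $2,\dots,d$.

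(b) We may assume that $d\ge3$ and that $A$ is not an arc. Let $w$ be its span.

*Step 1: $w\le h$.* Let $B$ be any $d$-set that is not an arc, and let $C$ be a maximal run of consecutive points of $B$. Shifting $C$ by $\pm1$ while fixing $B\setminus C$ gives $d$-sets $B^\pm$. Only the differences between $C$ and the non-empty set $B\setminus C$ change. Each is represented by some $r$ with $2\le r\le p-2$, and

$$0<\sin((r+1)\theta)\,\sin((r-1)\theta)=\sin^2r\theta-\sin^2\theta<\sin^2r\theta.$$

Therefore $H_{f_1}(B^+)+H_{f_1}(B^-)<2H_{f_1}(B)$, so one of the two shifts strictly decreases $H_{f_1}$. A shift changes each gap, and hence the span, by at most $1$.

Start from $A$ and repeat such decreasing shifts. There are finitely many $d$-sets, so we end at an arc, which has span $d-1<h$. If $w>h$, we pass on the way through a set $B$ of span exactly $h$, and $B$ is not an arc. Since $f_1$ is strictly increasing on $\{1,\dots,h\}$ and has maximum $f_1(h)$, Lemma 2 gives

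$$H_{f_1}(A)>H_{f_1}(B)\ge f_1(h)-f_1(1)\ge f_1(m)-f_1(1).$$

This contradicts (1).

*Step 2: a potential with its maximum at $w$.* Put

$$g(x)=\sin^2(w\theta)\,\log|\sin x\theta|+\cos^2(w\theta)\,\log|\cos x\theta|.$$

Since $\log|\cos x\theta|=f_2(x)-f_1(x)-\log2$, the potential $g$ is a linear combination of $f_1$, $f_2$ and a constant. So (1) holds for $g$. For real $0<x<p/2$,

$$g'(x)=\theta\,\frac{\sin^2w\theta-\sin^2x\theta}{\sin x\theta\,\cos x\theta}.$$

By Step 1, $w<p/2$. Thus $g$ strictly increases on $(0,w]$ and decreases on $[w,p/2)$. Being even and $p$-periodic, it satisfies $g(m)\le g(w)$. Hence

$$H_g(A)=g(m)-g(1)\le g(w)-g(1).$$

So equality holds in Lemma 2, and $A$ is a near-arc. ∎

Step 1 uses the log-concavity of quantum dimensions, an idea I take from work on affine fusion rings (see [Ga]). In that setting, complementation is level–rank duality.

## 3. From modules to sines

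The $V_m$ are also representations of the algebraic group $\mathrm{SL}_2$ over $k$. Such a representation $M$ is graded by weights and has a character $\operatorname{ch}M\in\mathbb Z[z^{\pm1}]$. Put $q=\exp(\theta\sqrt{-1})$. The next lemma is familiar from the theory of tilting modules. We prove it directly.

**Lemma 3.** *For $1\le m\le p$, $V_m$ is an $\mathrm{SL}_2$-summand of $E^{\otimes(m-1)}$. If $M$ is any $\mathrm{SL}_2$-summand of a tensor power of $E$, then there are integers $n_m\ge0$ such that $M\simeq\bigoplus_{m=1}^{p-1}V_m^{\oplus n_m}$ over $kG$ and*

$$\operatorname{ch}M(q^t)=\sum_{m=1}^{p-1}n_m\frac{\sin mt\theta}{\sin t\theta}\qquad(1\le t\le p-1).$$

*Proof.* Let $x,y$ be the standard basis of $E$, and put $V_0=0$. For $1\le m<p$, multiplication $E\otimes V_m\to V_{m+1}$ is split by $F\mapsto\frac1m(x\otimes \partial_xF+y\otimes \partial_yF)$. Its kernel is $\{x\otimes yF-y\otimes xF:F\in V_{m-1}\}$. So

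$$E\otimes V_m\cong V_{m+1}\oplus V_{m-1}.$$

This gives the first assertion. By induction, it also shows that $E^{\otimes N}$ is a direct sum of modules $V_m$ with $m<p$ and a module of the form $V_p\otimes X$. By Krull–Schmidt,

$$M\cong\bigoplus_{m=1}^{p-1}V_m^{\oplus n_m}\oplus Q,$$

where $Q$ is a summand of $V_p\otimes X$. By (F1), $Q$ is projective over $kG$. As $\operatorname{ch}V_m=(z^m-z^{-m})/(z-z^{-1})$, it remains to show that $\operatorname{ch}Q(q^t)=0$.

The Lie algebra element $D=x\partial_y$ raises weights by $2$. It acts on $E^{\otimes N}$ as a sum of commuting operators of square zero, so $D^p=0$. Since $D^{p-1}y^{p-1}\ne0$, the module $V_p$ is free over the local ring $k[D]/(D^p)$. Filtering $X$ by one-dimensional quotients killed by $D$, we see that $V_p\otimes X$ is free, and hence so is $Q$. A homogeneous basis of $Q/DQ$ lifts to a homogeneous free basis of $Q$. Therefore $\operatorname{ch}Q$ is divisible by $1+z^2+\dots+z^{2p-2}$, which vanishes at $q^t$. ∎

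Now take $M=\nabla^\nu V_d$ with $|\nu|<p$ and $\ell(\nu)\le d$. By (F2), Lemma 3 applies to $M$, and $\operatorname{ch}M$ is $s_\nu$ evaluated at $x_i=z^{2i-d-1}$. At these values, Vandermonde's formula gives

$$\det(x_i^{a_j})=\prod_{i<j}(z^{a_j-a_i}-z^{a_i-a_j}),$$

and similarly for the denominator of $s_\nu$. Thus

$$\sum_{m=1}^{p-1}n_m\frac{\sin mt\theta}{\sin t\theta}=\prod_{1\le i<j\le d}\frac{\sin((a_j-a_i)t\theta)}{\sin((j-i)t\theta)}\qquad(1\le t\le p-1).\tag{2}$$

This is the Weyl-product form of the formula in [B, Theorem 2.9.1] and [T, §5].

## 4. Proof of Theorems A and A′

**Projectivity.** If $\ell(\nu)>d$, then $\nabla^\nu V_d=0$. Otherwise use (2) with $t=1$. All the sines on the left are positive, so $M$ is projective exactly when two of the $a_j$ are congruent modulo $p$.

If $\nu_1\le c$, this does not happen, because $0\le a_1<\dots<a_d<p$. If $\nu_1>c$, then $a_d-p\ge0$, and we claim that $a_d-p\in A(\nu)$. If not, replacing $a_d$ by $a_d-p$ would give $d$ distinct non-negative integers with sum $\binom d2+|\nu|-p<\binom d2$, which is impossible. This proves the first assertion of Theorem A.

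**Proof of Theorem A′.** Suppose that $M\simeq V_m$. Taking logarithms of absolute values in (2) gives (1) for $A(\nu)$ and $f=f_1,f_2$. By Proposition 1(b), $A(\nu)$ is special.

Conversely, suppose that $A(\nu)$ is special. By Proposition 1(a) and (2), there is an $m$ with

$$\Big|\sum_{j=1}^{p-1}n_j\sin jt\theta\Big|=|\sin mt\theta|\qquad(1\le t\le p-1).$$

Square and sum over $t$, using the orthogonality relations

$$\sum_{t=1}^{p-1}\sin jt\theta\,\sin j't\theta=\frac p2\,\delta_{jj'}\qquad(1\le j,j'\le p-1).\tag{3}$$

We obtain $\sum_j n_j^2=1$, so $M$ is stably irreducible. ∎

**Reading off the list.** Write $A(\nu)$ as its indicator word on the positions $0,\dots,p-1$. Each $1$ contributes a part of $\nu$ equal to the number of $0$s to its left. The arcs are the rotations of $1^d0^c$ (rows 1–2 below). The near-arcs are the rotations of $1^{d-1}\,0\,1\,0^{c-1}$ (rows 3–5) and of its reverse (rows 6–8).

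| row | word | range | $\nu$ |
|---|---|---|---|
| 1 | $0^a\,1^d\,0^{c-a}$ | $0\le a\le c$ | $(a^d)$ |
| 2 | $1^{d-b}\,0^c\,1^b$ | $0\le b\le d$ | $(c^b)$ |
| 3 | $0^a\,1^{d-1}\,0\,1\,0^{c-1-a}$ | $0\le a<c$ | $(a+1,a^{d-1})$ |
| 4 | $1^{d-1-b}\,0\,1\,0^{c-1}\,1^b$ | $0\le b<d$ | $(c^b,1)$ |
| 5 | $1\,0^{c-1}\,1^{d-1}\,0$ | | $((c-1)^{d-1})$ |
| 6 | $0^a\,1\,0\,1^{d-1}\,0^{c-1-a}$ | $0\le a<c$ | $((a+1)^{d-1},a)$ |
| 7 | $1^{d-1-b}\,0^{c-1}\,1\,0\,1^b$ | $0\le b<d$ | $(c^b,c-1)$ |
| 8 | $0\,1^{d-1}\,0^{c-1}\,1$ | | $(c,1^{d-1})$ |

The rows other than row 5, together with the cases $d=2$ and $c=2$, give (i)–(v). Allowing $a$ or $b$ to exceed its range adds nothing. Indeed, the partition then contains the whole box, which has $cd\ge p-1$ cells, so $|\nu|<p$ forces $\nu=(c^d)$, which is in row 1.

The partition in row 5 is empty if $\min(c,d)=1$, and falls under (iii) or (iv) if $\min(c,d)=2$. For $c,d\ge3$, the condition $|\nu|<p$ reads $(c-2)(d-2)\le2$. As $c+d$ is odd, this means $\{c,d\}=\{3,4\}$, which is (vi). Theorem A is proved. ∎

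## 5. Proof of Theorem B

The next lemma is [T, Corollary 3.5] for $G$. We prove it with the idea behind Schur complexes [ABW].

**Lemma 4.** *If $n=|\nu|<p$, then $\nabla^\nu(\Omega W)\simeq\Omega^n(\nabla^{\nu'}W)$ for every finite-dimensional $kG$-module $W$.*

*Proof.* We may assume that $n\ge1$. Regard a projective cover $P\to W$ as a complex in degrees $0$ and $1$. The group $S_n$ acts on the $n$th tensor power of this complex by permuting the factors with the Koszul sign rule. The Künneth formula gives an exact sequence of $k[S_n\times G]$-modules

$$0\to(\Omega W)^{\otimes n}\to P_0\to\dots\to P_{n-1}\to W^{\otimes n}\otimes\mathrm{sgn}\to0.$$

Each $P_j$ is a sum of tensor products having a factor $P$, so it is projective over $kG$. The functor $\operatorname{Hom}_{S_n}(S^\nu,-)$ is exact and takes each term to a $kG$-summand of it. By (F2), we obtain an exact sequence from $\nabla^\nu(\Omega W)$ to $\nabla^{\nu'}W$ with $n$ projective terms in between. Schanuel's lemma finishes the proof. ∎

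As in [T], we use the textbook description of the indecomposable modules through the subgroup $N$ of upper triangular matrices.

**(F3)** [Alp, Theorem 10.1, pp. 35–37 and 76, §20] Restriction to $N$, with projective summands discarded, is a bijection on non-projective indecomposable modules and commutes with $\Omega$. The simple $kN$-modules can be numbered by $\mathbb Z/(p-1)$ so that the following hold.

- The indecomposable $kN$-modules are uniserial. There is one for each top $r\in\mathbb Z/(p-1)$ and each length $1\le m\le p$, with factors $r,r-2,\dots,r-2(m-1)$.
- Such a module is projective exactly when $m=p$.
- The restriction of $V_m$ has length $m$ and top $m-1$.

Label the module of length $m<p$ and top $r$ by $(m,u)$, where $u=r-m+1\in\mathbb Z/(p-1)$. Then $V_m$ has label $(m,0)$. The kernel of a projective cover has length $p-m$ and top $r-2m$, so

$$\Omega:(m,u)\mapsto(p-m,\,u-1).$$

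Hence the modules $\Omega^iV_m$, for $0\le i\le p-2$ and $1\le m\le p-1$, list the non-projective indecomposables once each. Moreover $\Omega^{p-1}V_m\cong V_m$, and $\Omega^jV_m$ is simple exactly when $p-1$ divides $j$.

By Lemma 3, we may write $\nabla^\lambda V_d\simeq\bigoplus_mV_m^{\oplus n_m}$. Applying Lemma 4 $i$ times gives

$$\nabla^\nu(\Omega^iV_d)\simeq\bigoplus_{m=1}^{p-1}\big(\Omega^{i|\nu|}V_m\big)^{\oplus n_m}.$$

This is projective exactly when $\sum n_m=0$. It is stably irreducible exactly when $\sum n_m=1$ and $p-1$ divides $i|\nu|$. ∎

## 6. The representation ring

We did not need the structure of $\overline{R(G)}$, the representation ring of $kG$ modulo projectives. For completeness, we recover Turek's description of it [T, Theorem 1.1]. Let $\zeta=q^2$, a primitive $p$th root of unity.

**Corollary.** *There is a ring isomorphism*

$$\mathbb Z[\zeta+\zeta^{-1}][X,Y]/(X^{p-1}-1,\,Y^2-1)\longrightarrow\overline{R(G)}$$

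*with $\zeta^2+\zeta^{-2}\mapsto[V_3]-[V_1]$, $X\mapsto[\Omega k]$ and $Y\mapsto[V_{p-1}]$.*

*Proof.* Apply Lemma 3 to $V_a\otimes V_b$. It shows that the span $R$ of $[V_1],\dots,[V_{p-1}]$ is a subring, and that the maps $\chi_t:[V_m]\mapsto\sin mt\theta/\sin t\theta$ are ring homomorphisms. By (3) they are jointly injective. Since $\chi_t[V_{p-m}]=(-1)^{t+1}\chi_t[V_m]$, it follows that $[V_{p-1}][V_m]=[V_{p-m}]$.

The span $R_0$ of the $[V_m]$ with $m$ odd is a subring, because $-1\in G$ acts on $V_m$ as $(-1)^{m-1}$. Hence $R\cong R_0[Y]/(Y^2-1)$.

The value $\chi_2[V_{2j+1}]=\sum_{|s|\le j}\zeta^{2s}$ is a monic integer polynomial of degree $j$ in $\eta=\zeta^2+\zeta^{-2}$, and $\eta$ is an algebraic integer of degree $(p-1)/2$. So $\chi_2$ maps $R_0$ isomorphically onto $\mathbb Z[\eta]=\mathbb Z[\zeta+\zeta^{-1}]$, and it sends $[V_3]-[V_1]$ to $\eta$.

Finally, $\Omega k\otimes W\simeq\Omega W$ for every $W$. By §5, the elements $[\Omega k]^i[V_m]$ with $0\le i\le p-2$ form a $\mathbb Z$-basis of $\overline{R(G)}$, and $[\Omega k]^{p-1}=1$. Thus $\overline{R(G)}\cong R[X]/(X^{p-1}-1)$. ∎
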